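\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title[Slaman--Wehner Families and Finite Differences]
{Slaman--Wehner Families and Closure under Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a family of sets, closed under finite differences, that is
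enumerable in exactly the noncomputable oracles. This answers a question of
Harrison-Trainor, and yields a completely decomposable abelian group whose
spectrum consists of the nonzero degrees. We also show that no such family can
be enumerated uniformly in the oracle.
\end{abstract}


\maketitle

\section{Introduction}\label{intro}

The easiest unsolvable mass problem is that of producing a noncomputable
function. Slaman \cite{Slaman} and Wehner \cite{Wehner} discovered that
presenting a countable structure can be exactly this hard: there is a structure
with a copy in every Turing degree except $\mathbf 0$. Wehner's example codes a
family of finite sets that can be enumerated by every noncomputable oracle, but
not computably. Downey asked whether there are examples in familiar classes,
such as the abelian groups (see \cite{CHT} for the history). Here one meets an
obstacle. A set of primes is naturally coded by a subgroup of $\Q$, but the
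isomorphism type of the subgroup determines the set only up to a finite
difference, and at that resolution nothing is left of Wehner's family. Melnikov
\cite{Melnikov} obtained a completely decomposable group whose spectrum consists
of the nonlow degrees. Harrison-Trainor proposed to isolate the obstacle, by
asking whether a family with Wehner's property can be closed under finite
differences. Crittenden and Harrison-Trainor \cite{CHT} have recently
constructed a torsion-free abelian group with the Slaman--Wehner spectrum by a
method that avoids this question, and they record the question as still open.

We answer it here, both for uniform and for nonuniform reductions. Our starting
point is the use that Sorbi and Terwijn \cite{ST} make of the mass problems
$$
\B_f=\{g\in\omega^\omega : g\not\leq_T f\}.
$$
These problems are dense, so a functional that works on all of $\B_f$ can be run
on finite strings when no element of $\B_f$ is at hand
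\cite[Lemma 5.3 and Section 6]{ST}. If the target problem is topologically
closed, this eliminates the oracle. Enumeration problems need not be closed, but
we show that closure under finite differences can serve as a substitute. The
argument rules out a uniform solution. It does so by means of a $\Delta^0_2$
oracle tailored to the given functional, and this suggests how to find a
nonuniform solution: the family should provide for each $\Delta^0_2$ oracle
separately.

We write $\Phi_e$ for the $e$th Turing functional and $W_e$ for the $e$th c.e.\
set. An additional subscript $s$ indicates the finite part obtained in $s$
steps. Strings are elements of $\omega^{<\omega}$, the initial segment relation
is $\sqsubseteq$, and concatenation is written $\sigma\concat\tau$. Finite
objects are identified with their codes. The remaining terminology falls under
three headings.

{\em Mass problems}: For $\A,\B\subseteq\omega^\omega$ we write $\A\leq_M\B$
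(Medvedev reducibility) if a single Turing functional maps every element of $\B$
to an element of $\A$. We write $\A\leq_w\B$ (Muchnik reducibility) if every
element of $\B$ computes an element of $\A$. As in \cite{ST}, $0'$ denotes the
set of noncomputable functions, so that $0'=\B_f$ for computable $f$. For any
$f$ and $\A$, exactly one of
\begin{equation}\label{dichotomy}
\B_f\leq_M\A, \qquad\qquad \A\leq_M\{f\}
\end{equation}
holds, according to whether or not $\A\subseteq\B_f$, cf.\
\cite[Section 7]{ST}.

{\em Families}: A {\em family\/} is a nonempty countable collection of subsets
of $\omega$. We write $S\subseteq^*T$ if $S-T$ is finite, and $S=^*T$ if the
symmetric difference $S\mathbin{\triangle}T$ is finite. A family $\F$ is
{\em closed under finite differences\/} if $S=^*T\in\F$ implies $S\in\F$. An
oracle $X$ {\em enumerates\/} $\F$ if $\F=\{S_n:n\in\omega\}$ for some uniformly
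$X$-c.e.\ sequence $(S_n)$. Equivalently, $X$ computes an element of
$$
\E(\F)=\big\{h\in\omega^\omega: \F=\{S^h_n:n\in\omega\}\big\},
$$
where $S^h_n=\{x:\exists t\;h(\langle n,t\rangle)=x+1\}$. We call $\F$ a
{\em Slaman--Wehner family\/} if the oracles that enumerate it are exactly the
noncomputable ones, that is, if $\E(\F)\equiv_w0'$.

{\em Groups}: An abelian group is {\em completely decomposable\/} if it is a
direct sum of subgroups of $\Q$. The {\em spectrum\/} of a countable group is
the set of Turing degrees that compute a copy of it.

The problems $\B_f$ detect the Slaman--Wehner property as follows.

\begin{proposition}\label{test}
$\F$ is a Slaman--Wehner family if and only if $0'\leq_M\E(\F)$ and
$\B_f\not\leq_M\E(\F)$ for every noncomputable $f$.
\end{proposition}
\begin{proof}
A function $f$ enumerates $\F$ just when $\E(\F)\leq_M\{f\}$. Now apply
(\ref{dichotomy}).
\end{proof}

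\noindent
The problem to be solved is thus:

\begin{question}[Harrison-Trainor, see \cite{CHT}]\label{mainquestion}
Is there a Slaman--Wehner family that is closed under finite differences?
\end{question}

\section{Summary of results and further questions}\label{summary}

The following list places our results next to the earlier ones.

\begin{itemize}
\itemsep 2mm

\item (Wehner \cite{Wehner}, cf.\ \cite{Andrewsetal}) There is a Slaman--Wehner
family. In its usual form it consists of the sets $\{n\}\oplus D$ with $D$
finite and $D\neq W_n$, and it even satisfies $\E(\F)\equiv_M0'$.

\item (Sorbi and Terwijn \cite[Theorem 7.2]{ST}) A closed mass problem without
computable elements bounds $\B_f$ for some noncomputable $f$. Hence it is not
Muchnik equivalent to $0'$.

\item If $\F$ is closed under finite differences then
$\E(\F)\not\equiv_M\B_f$ for every $f$. In particular, the uniform version of
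Question~\ref{mainquestion} has a negative answer. (Theorem~\ref{uniform} and
Corollary~\ref{nouniform}.)

\item Question~\ref{mainquestion} itself has a positive answer, and the family
can be taken closed under finite intersections as well. (Theorem~\ref{main}.)

\item (Melnikov \cite{Melnikov}) The nonlow degrees form the spectrum of a
completely decomposable group.

\item (Crittenden and Harrison-Trainor \cite{CHT}) The nonzero degrees form the
spectrum of a torsion-free abelian group.

\item The nonzero degrees form the spectrum of a completely decomposable group.
(Theorem~\ref{group}.)

\end{itemize}

{\bf Questions:}

\begin{itemize}
\itemsep 2mm

\item For which $f$ is there a family $\F$, closed under finite differences,
with $\E(\F)\equiv_w\B_f$? The corresponding problem for arbitrary structures is
studied in \cite{Andrewsetal}.

\item Is there a completely decomposable group, with no computable copy, that
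can be presented uniformly from every noncomputable oracle?

\end{itemize}

\section{Preliminaries on enumerations}\label{prelim}

Yates \cite{Yates} showed that a class of c.e.\ sets that has a $\Sigma^0_3$
index set and contains all finite sets can be computably enumerated. The finite
sets are there to absorb failed attempts at enumerating a member. We need a
variant of his argument, in which each attempt comes with its own member to fall
back on.

\begin{lemma}\label{fallback}
Let $\F$ be closed under finite differences, let $(A_k)$ be uniformly c.e., and
let $P$ be a $\Sigma^0_3$ set such that
$$
\F=\{S: S=^*A_k\text{ for some }k\in P\}.
$$
Suppose that $(M_k)$ is uniformly $X$-c.e., that $M_k\in\F$ for all $k$, and
that $M_k\subseteq A_k$ for all $k\in P$. Then $X$ enumerates $\F$.
\end{lemma}
\begin{proof}
Fix a computable $h$ such that $k\in P$ if and only if $W_{h(k,n)}$ is infinite
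for some $n$. The sets
$$
T_{k,n}=M_k\cup\bigcup\big\{A_{k,s}: W_{h(k,n)}\text{ has at least $s$
elements}\big\}
$$
are uniformly $X$-c.e. If $W_{h(k,n)}$ is finite then $T_{k,n}=^*M_k$. If it is
infinite then $k\in P$ and $T_{k,n}=A_k$. So all the $T_{k,n}$ belong to $\F$,
and they include every $A_k$ with $k\in P$. The sets $(T_{k,n}\cup D)-D'$, with
$D$ and $D'$ finite, therefore enumerate $\F$.
\end{proof}

\section{Uniform enumerations}\label{sec:uniform}

In this section we adapt the density argument of \cite{ST} to enumeration
problems.

\begin{theorem}\label{uniform}
Let $\F$ be closed under finite differences. If $\E(\F)\leq_M\B_f$ then
$\E(\F)\leq_M\{f\}$.
\end{theorem}
\begin{proof}
Suppose that $\Psi$ maps $\B_f$ into $\E(\F)$. For a string $\sigma$, let
$V_n^\sigma$ be the finite set of those $x$ such that, for some $t<|\sigma|$,
the computation $\Psi(\sigma)(\langle n,t\rangle)$ gives $x+1$ within $|\sigma|$
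steps. These sets grow with $\sigma$. Putting
$V_n^g=\bigcup_{\sigma\sqsubseteq g}V_n^\sigma$, we have
$\F=\{V_n^g:n\in\omega\}$ for all $g\in\B_f$. Searching through all finite
extensions of $\sigma$ gives the uniformly c.e.\ sets
$$
S_{n,\sigma}=\bigcup_{\tau\sqsupseteq\sigma}V_n^\tau .
$$
Note that $V_n^g\subseteq S_{n,\tau}\subseteq S_{n,\sigma}$ whenever
$\sigma\sqsubseteq\tau\sqsubseteq g$. Call $(n,\sigma)$ {\em stable\/} if
$S_{n,\tau}=S_{n,\sigma}$ for all $\tau\sqsupseteq\sigma$. This is a $\Pi^0_2$
condition.

\begin{lemma}\label{stable}
$\F=\{S_{n,\sigma}:(n,\sigma)\text{ is stable}\}$.
\end{lemma}
\begin{proof}
This is a standard genericity argument. Since the complement of $\B_f$ is
countable, for any countably many sets of strings that are dense above $\sigma$
there is a $g\in\B_f$ that extends $\sigma$ and has an initial segment in each
of them.

Let $(n,\sigma)$ be stable. For each $x\in S_{n,\sigma}$, the strings $\tau$
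with $x\in V_n^\tau$ are dense above $\sigma$. Hence $S_{n,\sigma}=V_n^g$ for
some $g\in\B_f$, and so $S_{n,\sigma}\in\F$.

Conversely, let $S\in\F$. Let $D_n$ be the set of $\sigma$ such that
$$
V_n^\sigma\not\subseteq S,\quad\text{or}\quad
S\not\subseteq S_{n,\sigma},\quad\text{or}\quad
\forall\tau\sqsupseteq\sigma\;(S_{n,\tau}=S).
$$
Each $D_n$ is dense, because if $S_{n,\tau}\neq S$ then either $\tau$ satisfies
the second alternative or an extension of $\tau$ satisfies the first. Take
$g\in\B_f$ meeting every $D_n$, take $n$ with $V_n^g=S$, and take
$\sigma\sqsubseteq g$ in $D_n$. As
$V_n^\sigma\subseteq V_n^g\subseteq S_{n,\sigma}$, the third alternative must
hold. So $(n,\sigma)$ is stable and $S_{n,\sigma}=S$.
\end{proof}

Write $A_k=S_{n,\sigma}$ when $k$ codes $(n,\sigma)$, and let $P$ be the set of
codes of stable pairs. Fix a computable function $c(k,s)$, nondecreasing in $s$,
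that is unbounded in $s$ if and only if $k\in P$.

\begin{lemma}\label{inside}
Uniformly in $(n,\sigma)$ there is an $f$-c.e.\ set $M\in\F$ with
$M\subseteq S_{n,\sigma}$.
\end{lemma}
\begin{proof}
We drop the subscript $n$ from $V_n^\tau$ and $S_{n,\tau}$. The plan is to try
to build $g\in\B_f$ with $V^g\notin\F$, and to read off $M$ from the way in
which the attempt fails.

At stage $s$ we define strings
$\sigma=\beta_{0,s}\sqsubset\beta_{1,s}\sqsubset\cdots$. Given
$\beta=\beta_{k,s}$, let
$$
x_{k,s}=\min\big(\{c(k,s)\}\cup(S_{\beta,s}\mathbin{\triangle}A_{k,s})\big).
$$
If $x_{k,s}\in S_{\beta,s}$, let $\tau$ be the extension of $\beta$ with least
code such that $x_{k,s}\in V^\tau$. Otherwise let $\tau=\beta$. Put
$\beta_{k+1,s}=\tau\concat(v+1)$ if $\Phi_k(f)(|\tau|)$ converges to $v$ within
$s$ steps, and put $\beta_{k+1,s}=\tau\concat0$ if it has not converged. Finally
let
$$
M=\bigcup_s\bigcup_{k\leq s}\{x\in S_{\beta_{k,s},s}: x<x_{k,s}\}.
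$$
Then $M$ is $f$-c.e., uniformly in $(n,\sigma)$, and $M\subseteq S_\sigma$.

If $\beta_{k,s}$ has a final value $\beta_k$, then $x_{k,s}$ tends to
$$
x_k=\min\big(\{\lim\nolimits_s c(k,s)\}\cup
(S_{\beta_k}\mathbin{\triangle}A_k)\big)\in\omega\cup\{\infty\}.
$$
If moreover $x_k$ is finite, then $\beta_{k+1,s}$ has a final value too.

Suppose that all the $x_k$ are finite, and let $g=\bigcup_k\beta_k$. The last
entry of $\beta_{k+1}$ ensures that $g\neq\Phi_k(f)$, so $g\in\B_f$. By
Lemma~\ref{stable}, $V^g=A_k$ for some $k\in P$. For this $k$ we have
$\lim_sc(k,s)=\infty$, so $x_k\in S_{\beta_k}\mathbin{\triangle}A_k$. Since
$A_k=V^g\subseteq S_{\beta_k}$, it follows that $x_k\in S_{\beta_k}-A_k$. But
then the construction gives $x_k\in V^{\beta_{k+1}}\subseteq V^g=A_k$, a
contradiction.

So there is a first $k$ with $x_k=\infty$. Then $k\in P$ and
$S_{\beta_k}=A_k\in\F$. We check that $M=^*S_{\beta_k}$. Since $x_{k,s}$ tends
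to infinity, $S_{\beta_k}\subseteq M$. Each level $j<k$ contributes only
finitely many numbers to $M$, because $x_{j,s}$ is bounded. The stages before
$\beta_{k,s}$ settles also contribute only finitely many. All other
contributions come from strings $\beta_{j,s}\sqsupseteq\beta_k$, and so lie in
$S_{\beta_k}$. Thus $M=^*S_{\beta_k}$, and $M\in\F$ by closure under finite
differences.
\end{proof}

\noindent
By Lemmas~\ref{stable} and~\ref{inside} we can apply Lemma~\ref{fallback} with
$X=f$. This proves Theorem~\ref{uniform}.
\end{proof}

\begin{corollary}\label{nouniform}
If $\F$ is closed under finite differences then $\E(\F)\not\equiv_M\B_f$ for
every $f$. In particular $\E(\F)\not\equiv_M0'$.
\end{corollary}
\begin{proof}
Otherwise both alternatives of (\ref{dichotomy}) would hold for $\E(\F)$.
\end{proof}

\section{Cuts in the rationals}\label{cuts}

We now prepare the positive answer. The basic task is to use a noncomputable
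oracle to enumerate an infinite set that is c.e.\ without the oracle and differs
infinitely from a given c.e.\ set. We do this with sets of rationals. The idea
of obtaining the Slaman--Wehner spectrum, nonuniformly, from approximations in
the rational order goes back to Faizrahmanov and Kalimullin \cite{FK}, and
Lemma~\ref{first} applies it one jump higher. That lemma says nothing about
$\Delta^0_2$ oracles, which are the subject of Lemmas~\ref{holes}
and~\ref{second}.

Let $I=\Q\cap(0,1)$ and $J=\Q\cap(0,\frac12]$. Fix a computable listing of $I$
without repetitions, let $I_m$ consist of its first $m$ elements, and let
$I_\infty=I$. Let $U_0,U_1,\ldots$ be a standard listing of the c.e.\ subsets of
$I$. For a real $y$ and a set $U\subseteq I$ put
\begin{align*}
Z_y&=\{r\in I:r<y\},\\
\lambda(U)&=\inf\{z\in[0,1]:U\cap(z,1)\text{ is finite}\}.
\end{align*}
Finite changes to $U$ do not affect $\lambda(U)$, and $\lambda(Z_q)=q$ for
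$q\in J$. The real $\lambda(U_u)$ is the $\limsup$ of a computable sequence of
rationals: it is $0$ if $U_u$ is finite, and otherwise we can list $U_u$ without
repetitions. For $q\in J$ the relation $\lambda(U_u)\neq q$ is $\Sigma^0_3$,
since it says that $U_u\cap(r,1)$ is finite for some rational $r<q$ or infinite
for some rational $r>q$.

Recall that a real is {\em left-c.e.\/} if it is the supremum of a computable
sequence of rationals, which may be taken nondecreasing.

\begin{definition}
A real $x\in(0,1)$ is of the {\em first kind\/} if it is not the $\limsup$ of a
computable sequence of rationals. It is of the {\em second kind\/} if it is the
limit of such a sequence but is not left-c.e.
\end{definition}

\noindent
Both kinds are preserved under multiplication by any $\varepsilon\in J$.

\begin{lemma}\label{kinds}
Every noncomputable $X$ computes a real of the first or of the second kind.
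\end{lemma}
\begin{proof}
Let $x\in(0,1)$ be a noncomputable real computed by $X$, and suppose that
neither $x$ nor $1-x$ is of the first kind. Then the complementary sets
$\{q\in\Q:x<q\}$ and $\{q\in\Q:q<x\}$ are both $\Sigma^0_2$. So the binary
expansion of $x$ is $\Delta^0_2$, and by the Limit Lemma $x$ and $1-x$ are
limits of computable sequences of rationals. They are not both left-c.e., since
$x$ is noncomputable. Hence one of them is of the second kind.
\end{proof}

\begin{lemma}\label{first}
Suppose that $X$ computes a real of the first kind. Then there are uniformly
$X$-c.e.\ sets $V(u,\varepsilon)\subseteq Z_\varepsilon$, for $u\in\omega$ and
$\varepsilon\in J$, such that $V(u,\varepsilon)=^*Z_q$ for some $q\in J$ with
$q\neq\lambda(U_u)$.
\end{lemma}
\begin{proof}
Let $x$ be the real and put $y=\varepsilon x$. Then $y\neq\lambda(U_u)$, because
$y$ is of the first kind. Uniformly in $\varepsilon$, the oracle $X$ computes
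two sequences of rationals
$$
0<p_0<p_1<\cdots<y<\cdots<q_1<q_0=\varepsilon
$$
converging to $y$. Let $m_s$ be the least $m$ with
$|U_{u,s}\cap(p_m,1)|\leq m$. This is nondecreasing in $s$. Let
$n_k=|U_u\cap(q_k,1)|\in\omega\cup\{\infty\}$, and define
$$
V(u,\varepsilon)=\bigcup_s\big(Z_{q_{m_s}}\cap I_s\big)\;\cup\;
\bigcup_k\big(Z_{q_{k+1}}\cap I_{n_k}\big).
$$
This is a subset of $Z_\varepsilon$, and it is uniformly $X$-c.e.\ because $X$
can approximate $n_k$ from below.

Suppose that $\lambda(U_u)<y$. Then $U_u\cap(p_m,1)$ is finite for some $m$, so
$m_s$ is bounded. Let $m$ be its final value. The $n_k$ are bounded by the
finite number $|U_u\cap(y,1)|$, so the second union is finite. Hence
$V(u,\varepsilon)=^*Z_{q_m}$, and $q_m>y>\lambda(U_u)$.

Suppose that $\lambda(U_u)>y$. Then $m_s$ tends to infinity, and there is a
least $k$ with $n_k=\infty$. The second union contains $Z_{q_{k+1}}$, and both
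unions have only finitely many elements outside this set. Hence
$V(u,\varepsilon)=^*Z_{q_{k+1}}$, and $q_{k+1}<q_k\leq\lambda(U_u)$.
\end{proof}

For reals of the second kind we have to refer to an approximation. Fix a
uniformly computable list of sequences $(x^d_s)_{s\in\omega}$ in $I$ such that
every real of the second kind is $\lim_sx^d_s$ for some $d$. To get such a list,
slow down the $d$th partial computable sequence in $I$ by repeating its latest
value while waiting for the next one, starting with $\frac12$. Let
$$
\Gamma=\{d:\lim\nolimits_sx^d_s\text{ exists and is of the second kind}\}.
$$

\begin{lemma}\label{gamma}
$\Gamma$ is $\Pi^0_3$.
\end{lemma}
\begin{proof}
The Cauchy condition is $\Pi^0_3$. When it holds, the limit is left-c.e.\ if and
only if there is an index of a total nondecreasing computable sequence $(r_t)$
of rationals such that
$\forall k\,\exists t>k\;(|r_t-x^d_t|<2^{-k})$. This is a $\Sigma^0_3$
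condition. A limit that is not left-c.e.\ is automatically different from $0$
and~$1$.
\end{proof}

\begin{definition}\label{defH}
Let $d,u\in\omega$ and $\varepsilon\in J$, and put $y_s=\varepsilon x^d_s$.
Starting from $s_{-1}=0$, let $s_m$ be the least $s>s_{m-1}$ such that
$$
U_{u,s}-I_m\text{ has an element greater than }y_s-2^{-m}.
$$
If there is no such $s$, then $s_m$ and all later terms are undefined. When
$s_m$ is defined put $z_m=y_{s_m}-2^{-m}$. Let
$$
H(d,u,\varepsilon)=\bigcup\{Z_{z_m}\cap I_m:m\geq0\text{ and $s_m$ is
defined}\}.
$$
\end{definition}

\noindent
The sets $H(d,u,\varepsilon)\subseteq Z_\varepsilon$ are uniformly c.e., whether
or not $d\in\Gamma$.

\begin{lemma}\label{holes}
Let $d\in\Gamma$, $y=\varepsilon\lim_sx^d_s$ and $H=H(d,u,\varepsilon)$.
\begin{itemize}
\item[\rm (i)] If $m$ is least such that $s_m$ is undefined, then $H$ is finite
and $\lambda(U_u)\leq\max(0,y-2^{-m})$.
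\item[\rm (ii)] If every $s_m$ is defined, then $Z_y\subseteq H$ and $U_u-H$ is
infinite.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Here $H$ is a finite union of finite sets. An element of $U_u-I_m$ greater
than $y-2^{-m}$ would be greater than $y_s-2^{-m}$ for all large $s$, and $s_m$
would be defined. So there is no such element.

(ii) The sequence $(z_m)$ is computable and converges to $y$. Every $r\in Z_y$
therefore lies in $Z_{z_m}\cap I_m$ for large $m$, which gives $Z_y\subseteq H$.

If $z_m\leq y$ held for almost all $m$, then $y$ would be the supremum of a tail
of $(z_m)$, and hence left-c.e. So every tail has a term greater than its limit
$y$, and consequently has a largest term. Thus there are infinitely many $m$
such that
\begin{equation}\label{peak}
z_n\leq z_m\quad\text{for all }n\geq m.
\end{equation}
For such an $m$, the definition of $s_m$ provides $r\in U_u-I_m$ with $r>z_m$.
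If $n\leq m$ then $r\notin I_n$, and if $n\geq m$ then $r\notin Z_{z_n}$ by
(\ref{peak}). Hence $r\notin H$. So $U_u-H\not\subseteq I_m$ for infinitely many
$m$, and $U_u-H$ is infinite.
\end{proof}

\begin{lemma}\label{second}
Suppose that $d\in\Gamma$ and that $X$ computes $\lim_sx^d_s$. Then there are
uniformly $X$-c.e.\ sets $V(u,\varepsilon)\subseteq Z_\varepsilon$, for
$u\in\omega$ and $\varepsilon\in J$, each of which satisfies one of the
following:
\begin{itemize}
\item[\rm (i)] $V(u,\varepsilon)=^*Z_q$ for some $q\in J$ with
$q\neq\lambda(U_u)$;
\item[\rm (ii)] $V(u,\varepsilon)=H(d,u,\varepsilon)$, and this set contains
$Z_\delta$ for some $\delta\in J$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y=\varepsilon\lim_sx^d_s$. Uniformly in $\varepsilon$, the oracle $X$
computes rationals $0<p_0<p_1<\cdots<y$ with $p_m>y-2^{-m}$. Put
$$
V(u,\varepsilon)=H(d,u,\varepsilon)\cup
\bigcup\{Z_{p_m}:s_n\text{ is defined for all }n<m\}.
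$$
In case (i) of Lemma~\ref{holes} we have $V(u,\varepsilon)=^*Z_{p_m}$ and
$p_m>\lambda(U_u)$. In case (ii) we have
$Z_{p_m}\subseteq Z_y\subseteq H(d,u,\varepsilon)$ for all $m$, so
$V(u,\varepsilon)=H(d,u,\varepsilon)$ and we can take $\delta=p_0$.
\end{proof}

\section{A Slaman--Wehner family}\label{sec:main}

\begin{theorem}\label{main}
There is a Slaman--Wehner family that is closed under finite differences and
under finite intersections.
\end{theorem}

As in Wehner's proof, we defeat each computable enumeration on a coordinate
reserved for it, by leaving out one of the sets that it lists. There is a
conflict to resolve. Oracles that rely on Lemma~\ref{second} need the sets
$H(d,u,\varepsilon)$ to be admitted. We know these sets to be harmless only when
$d\in\Gamma$, which is a $\Pi^0_3$ condition, whereas Lemma~\ref{fallback}
requires admission to be $\Sigma^0_3$. We therefore give the $e$th enumeration
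many coordinates, each carrying a guess about the first $e$ values of $\Gamma$.
A coordinate admits the sets $H(d,u,\varepsilon)$ on the strength of its guess.
That a guess is wrong is a $\Sigma^0_3$ fact, and in that event the coordinate
admits all the cuts $Z_q$, so that it needs no oracle. For any fixed
$d\in\Gamma$ this leaves only finitely many coordinates to be handled
separately.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{gamma} there is a $\Pi^0_2$ relation $R$ such that $d\notin\Gamma$
if and only if $\exists n\,R(d,n)$. Define
$$
\gamma(d)=
\begin{cases}
0&\text{if }d\in\Gamma,\\
n+1&\text{if $n$ is least such that }R(d,n).
\end{cases}
$$
Call a string $a$ {\em correct\/} if $a\sqsubseteq\gamma$. The graph of $\gamma$
is $\Pi^0_3$, so the set of incorrect strings is $\Sigma^0_3$.

Our family will consist of subsets of $\Omega=\omega^{<\omega}\times I$, which
we identify computably with $\omega$. For $S\subseteq\Omega$, the
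{\em section\/} of $S$ at $a$ is $S^a=\{r:(a,r)\in S\}$. For $V\subseteq I$, let
$V[a]$ be the subset of $\Omega$ whose section at $a$ is $V$ and whose other
sections are all equal to $I$. Let $(E_{e,j})_{j\in\omega}$, for $e\in\omega$,
be an effective list of all uniformly c.e.\ sequences of subsets of $\Omega$.

{\em The set to be left out.} Call $\langle j,t\rangle$ {\em suitable for $a$\/}
if
$$
(E_{|a|,j})^a\cap(\tfrac12,1)\subseteq I_t .
$$
This is a $\Pi^0_1$ condition. If there is a suitable pair, take the least one,
$\langle j,t\rangle$, and let $u(a)$ be the index, obtained effectively from $a$
and $j$, with $U_{u(a)}=(E_{|a|,j})^a$. Otherwise $u(a)$ is undefined.

Let $b(a,s)$ be the least pair that still appears suitable for $a$ at stage $s$,
and let $u(a,s)$ be the index obtained from it. Both functions are total and
computable. If $u(a)$ is defined then $b(a,s)$ is eventually constant and
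$\lim_su(a,s)=u(a)$. Otherwise $b(a,s)$ tends to infinity. In particular the
relation $u(a)=u$ is $\Sigma^0_2$, and the set of $a$ with $u(a)$ undefined is
$\Pi^0_2$.

{\em The family.} Let $\C_a$ consist of the following subsets of $I$:
\begin{itemize}
\itemsep 1mm
\item[(C1)] the sets $Z_q$ with $q\in J$, provided that $a$ is incorrect, or
$u(a)$ is undefined, or $q\neq\lambda(U_{u(a)})$;
\item[(C2)] if $u(a)$ is defined, those sets $H(d,u(a),\varepsilon)$, with
$d<|a|$, $a(d)=0$ and $\varepsilon\in J$, that contain $Z_\delta$ for some
$\delta\in J$.
\end{itemize}
Every member of $\C_a$ is c.e.\ and contains some $Z_\delta$ with $\delta\in J$.
For each $a$, clause (C1) excludes at most one $q$. Equality and inclusion of
c.e.\ sets are $\Pi^0_2$, so the estimates above show that the relation
$U_i\in\C_a$ is $\Sigma^0_3$ in $i$ and $a$. Put
$$
\F_0=\{S\subseteq\Omega:S=^*V[a]\text{ for some $a$ and some }V\in\C_a\},
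$$
and let $\F$ consist of the sets $S_1\cap\cdots\cap S_n$ with $n\geq1$ and
$S_i\in\F_0$. Then $\F$ is closed under finite intersections. It is also closed
under finite differences, since $\F_0$ is, and since the operation
$S\mapsto(S\cup D)-D'$ commutes with intersections.

\begin{lemma}\label{notce}
$\F$ has no computable enumeration.
\end{lemma}
\begin{proof}
Suppose that $\F=\{E_{e,j}:j\in\omega\}$, and let $a$ be the correct string of
length $e$. There is a $q\in J$ with $Z_q[a]\in\F$, so some pair is suitable for
$a$. Hence $U=U_{u(a)}$ is defined, $U\cap(\frac12,1)$ is finite, and $U=S^a$
for some $S\in\F$. Write
$$
S=^*V_1[a_1]\cap\cdots\cap V_n[a_n],\qquad V_i\in\C_{a_i}.
$$
Since $U$ is not cofinite in $I$, at least one $a_i$ equals $a$. Taking sections
at $a$ gives
\begin{equation}\label{section}
U=^*\bigcap\{V_i:a_i=a\}.
\end{equation}
Suppose that some $V_i$ in (\ref{section}) is a set $H(d,u(a),\varepsilon)$
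admitted by (C2). Then $d\in\Gamma$, because $a$ is correct and $a(d)=0$. As
$V_i$ is infinite, case (ii) of Lemma~\ref{holes} applies, and $U-V_i$ is
infinite. This contradicts (\ref{section}).

So all the $V_i$ in (\ref{section}) are cuts admitted by (C1), and their
intersection is one of them, say $Z_q$. Then $\lambda(U)=q$. But $a$ is correct
and $u(a)$ is defined, so (C1) does not admit this cut.
\end{proof}

\begin{lemma}\label{select}
Let $X$ be noncomputable. There are uniformly $X$-c.e.\ sets
$M(a,\varepsilon)\subseteq Z_\varepsilon$, for $a\in\omega^{<\omega}$ and
$\varepsilon\in J$, such that $M(a,\varepsilon)$ differs finitely from a member
of $\C_a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{kinds}, one of Lemmas~\ref{first} and~\ref{second} applies to $X$.
Let $V(u,\varepsilon)$ be the sets that it provides, and put
$$
N(a,\varepsilon)=\bigcup_sV(u(a,s),\varepsilon)_s\;\cup\;
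\bigcup_s\big(Z_\varepsilon\cap I_{b(a,s)}\big).
$$
These are uniformly $X$-c.e.\ subsets of $Z_\varepsilon$. If $u(a)$ is undefined
then $N(a,\varepsilon)=Z_\varepsilon$, which is in $\C_a$ by (C1). If $u(a)$ is
defined then $N(a,\varepsilon)=^*V(u(a),\varepsilon)$.

If we used Lemma~\ref{first}, then by (C1) we can take
$M(a,\varepsilon)=N(a,\varepsilon)$ for all $a$. Suppose that we used
Lemma~\ref{second}, with $d\in\Gamma$. We distinguish three cases.
\begin{enumerate}
\itemsep 1mm
\item[1.] If $|a|>d$ and $a(d)=0$, take $M(a,\varepsilon)=N(a,\varepsilon)$.
When $u(a)$ is defined, the two outcomes of Lemma~\ref{second} are covered by
(C1) and (C2), respectively.
\item[2.] If $a$ is one of the $d+1$ correct strings of length at most $d$, take
$M(a,\varepsilon)=Z_\varepsilon$, unless $\varepsilon$ is the rational excluded
by (C1) for $a$. In that case take $M(a,\varepsilon)=Z_{\varepsilon/2}$.
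\item[3.] Every other $a$ is incorrect, since $\gamma(d)=0$. For these take
$M(a,\varepsilon)=Z_\varepsilon$, which is in $\C_a$ by (C1).
\end{enumerate}
Apart from $X$ and a fixed index for the sets $N(a,\varepsilon)$, this
definition uses only the number $d$, the $d+1$ strings of case 2, and at most
one rational for each of them. These finitely many data do not depend on $a$ or
$\varepsilon$, so the sets $M(a,\varepsilon)$ are uniformly $X$-c.e.
\end{proof}

To finish the proof of the theorem, let $X$ be noncomputable. For $k$ coding a
triple $(a,\delta,i)\in\omega^{<\omega}\times J\times\omega$ put
$$
A_k=U_i[a],\qquad M_k=M(a,\delta)[a],
$$
and let $k\in P$ if $Z_\delta\subseteq U_i$ and $U_i\in\C_a$. Then $P$ is
$\Sigma^0_3$, and $\F_0$ consists of the finite variants of the $A_k$ with
$k\in P$. By Lemma~\ref{select}, $M_k\in\F_0$ for all $k$, and
$M_k\subseteq A_k$ for $k\in P$. So $X$ enumerates $\F_0$ by
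Lemma~\ref{fallback}, and by listing finite intersections it enumerates $\F$.
Together with Lemma~\ref{notce} this proves Theorem~\ref{main}.
\end{proof}

Sorbi and Terwijn \cite[Theorem 7.6]{ST} built, by diagonalization, a mass
problem strictly above $0'$ that bounds no $\B_f$ with $f$ noncomputable. Every
family that answers Question~\ref{mainquestion} gives another example.

\begin{corollary}
Let $\F$ be a Slaman--Wehner family closed under finite differences. Then
$\E(\F)>_M0'$, and $\E(\F)$ bounds no $\B_f$ with $f$ noncomputable.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{test} and Corollary~\ref{nouniform}.
\end{proof}

\section{Completely decomposable groups}\label{groups}

We use the classical coding of sets by subgroups of $\Q$. Let $\pi_i$ be the
$i$th prime. For $S\subseteq\omega$, let $Q_S$ be the additive group of those
rationals whose denominator in lowest terms is a product, possibly empty, of
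distinct primes $\pi_i$ with $i\in S$. For a family $\F$ let
$$
G(\F)=\bigoplus_{S\in\F}\;\bigoplus_{n\in\omega}Q_S .
$$

\begin{lemma}\label{coding}
Let $\F$ be closed under finite differences and finite intersections. Then $X$
computes a copy of $G(\F)$ if and only if $X$ enumerates $\F$.
\end{lemma}
\begin{proof}
Let $(S_n)$ be a uniformly $X$-c.e.\ enumeration of $\F$. We may assume that it
lists every member infinitely often. Then $\bigoplus_nQ_{S_n}$ is isomorphic to
$G(\F)$, and it is an infinite $X$-c.e.\ subgroup of the computable group
$\bigoplus_n\Q$. Listing its elements without repetitions gives an
$X$-computable copy.

For the converse, given a nonzero $g\in G(\F)$ let
$$
T(g)=\{i:\exists h\in G(\F)\;(\pi_ih=g)\}.
$$
Suppose first that $g$ is a nonzero rational $r$ in a single summand $Q_S$. If
$\pi_i$ divides neither the numerator nor the denominator of $r$, then
$r/\pi_i\in Q_S$ if and only if $i\in S$. Hence $T(g)=^*S$, with equality when
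$r=1$. Divisibility in a direct sum is decided componentwise. So if the nonzero
components of $g$ lie in $Q_{S_1},\ldots,Q_{S_n}$, then
$T(g)=^*S_1\cap\cdots\cap S_n$, and $T(g)\in\F$ by the two closure properties.
Thus $\F=\{T(g):g\neq0\}$. In an $X$-computable copy of $G(\F)$ these sets are
uniformly $X$-c.e.
\end{proof}

\begin{theorem}\label{group}
There is a completely decomposable torsion-free abelian group whose spectrum
consists of exactly the nonzero Turing degrees.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{coding} to the family of Theorem~\ref{main}.
\end{proof}

\end{document}
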